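\documentclass[10pt,aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\Dt}{\mathsf{D}}
\newcommand{\s}{\mathsf{s}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Note on the spacetimes that bound an AdS vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that an AdS vacuum in the bulk forces the energy-momentum
tensor on the conformal boundary to have constant trace. I show that there is no
such restriction. Every smooth globally hyperbolic spacetime of dimension
$D\geq3$ is, for all time, the conformal infinity of an exact AdS vacuum defined
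near the boundary. No analyticity, symmetry, smallness or spatial compactness is
assumed. Apart from one exceptional value of the coupling, the boundary theory
therefore contains every smooth globally hyperbolic solution of general
relativity, with any matter.
\end{abstract}

\maketitle

This note determines which gravitational fields and matter distributions can live
on the boundary of an AdS vacuum. Feng \cite{Feng} obtained an Einstein equation
on the conformal boundary by varying the boundary terms in the action, and
concluded that the boundary energy-momentum tensor must have constant trace. I
show that this conclusion is incorrect, and I replace it with a necessary and
sufficient condition. An AdS vacuum here means a solution of the vacuum Einstein
equation with $\Lambda<0$; as in \cite{Feng}, only its geometry near the boundary
is involved. The necessary condition follows from known asymptotics
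\cite{BK,Gubser,dHSS}. The new result is the converse, which requires an exact
bulk solution for a given boundary metric.

Fefferman and Graham \cite{FG} constructed such solutions as formal series. The
series converge for analytic data \cite{FG,Kichenassamy}, but not for general
smooth data. Gursky and Sz\'ekelyhidi \cite{GS} proved the existence of an exact
solution near any smooth closed \emph{Riemannian} boundary by elliptic methods.
For smooth Lorentzian boundaries, the theorems of Friedrich \cite{Friedrich} and
of Enciso and Kamran \cite{EK} hold for a short time, and presuppose bulk initial
data satisfying the constraints and the corner conditions (see
\cite{Souetre,WW} for other boundary conditions). Solutions for all time are
known for stationary boundaries close to suitable static ones \cite{CD}. The
theorem below is a Lorentzian counterpart of \cite{GS}, global in both time and
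space; I know of no earlier result of this kind.

Consider a bulk metric $\mathfrak g$ in $D+1$ dimensions, with $D\geq3$,
$D_1:=D-1$ and $D_2:=D-2$. In units where the AdS radius is one
($2\Lambda=-DD_1$, and $k=1$ in the notation of \cite{Feng}), the action is
\begin{equation}
\frac{1}{2\kappa}\int\sqrt{-\mathfrak g}\,(\mathfrak R-2\Lambda)
+\frac1\kappa\int_{\partial}\sqrt{-\gamma}\,
\Big(K-D_1-\frac{R}{2\bar\kappa}\Big),
\end{equation}
where $\gamma_{ij}$ is the induced metric, $K_{ij}$ is the extrinsic curvature
for the outward normal, and $\bar\kappa\neq0$. With boundary matter, the field
equations are
\begin{equation}\label{EOM}
\Ric(\mathfrak g)=-D\mathfrak g,\qquad
G_{ij}=\bar\kappa\,(\tau_{ij}+T_{ij}),\qquad
\tau_{ij}:=K_{ij}-(K-D_1)\gamma_{ij}.
\end{equation}
The boundary equation is imposed as $z\to0$ on the surfaces of constant $z$ in
Fefferman-Graham coordinates,
\begin{equation}\label{FGform}
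\mathfrak g=z^{-2}b,\qquad b=dz^2+h_z,
\end{equation}
where $h_z$ tends to a smooth Lorentzian metric $h$ on the boundary $M$.

Some notation is needed. Let $y$ denote points of $M$, let $\theta:=z\partial_z$,
and let $\nabla$ be the connection of $b_0:=dz^2+h$. A tensor belongs to $\A^a$
if it is smooth for $z>0$ and its components $f$ satisfy
$\theta^j\partial_y^\alpha f=O(z^a)$, locally uniformly in $y$, for all $j$ and
$\alpha$. Set $\A^\infty:=\bigcap_a\A^a$. For a metric $g$ with connection
$\hat\nabla$, define
\begin{equation}\label{E}
E(g):=\Ric(z^{-2}g)+Dz^{-2}g
=\Ric(g)+\frac{D_1}{z}\hat\nabla^2z
+\Big(\frac{\hat\Box z}{z}-D\,\frac{|dz|_g^2-1}{z^2}\Big)g .
\end{equation}
A \emph{formal solution} is a metric $b=dz^2+h_z$, defined near $M\times\{0\}$,
with $h_z-h\in\A^1$ and $E(b)\in\A^\infty$. I call it \emph{vacuum at $y$} if
$E(b)=0$ in a neighborhood of $(y,0)$.

I use the following result of \cite[Chs.~3 and 4]{FG}. There is a one-form
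$\omega_i$ built from $h$, vanishing for odd $D$, with this property. Call a
smooth symmetric tensor $\nu_{ij}$ \emph{admissible} if it is trace free and
$\nabla^j\nu_{ij}=\omega_i$. For each admissible $\nu$ there is a series
\begin{equation}\label{series}
h_z\sim h-z^2P+\cdots
\end{equation}
in powers of $z$ (and of $z^D\log z$ for even $D$) that solves $E=0$ to all
orders and has $\nu$ as the trace-free part of its $z^D$ coefficient. Here
$P_{ij}$ is the Schouten tensor of $h$, and all other terms through order $z^D$
depend only on $h$. Borel summation gives a formal solution, with
\emph{Neumann tensor} $\nu$. The holographic stress tensor is a multiple of $\nu$
plus local curvature terms. The Lemma below shows that every formal solution has
an expansion \eqref{series}.

From Eq.~\eqref{series},
$K_{ij}=\gamma_{ij}-\partial_z(h_z)_{ij}/2z=\gamma_{ij}+P_{ij}+O(z)$, so that
\begin{equation}\label{tau}
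\lim_{z\to0}\tau_{ij}=P_{ij}-(\tr P)h_{ij}=G_{ij}(h)/D_2 .
\end{equation}
This is the familiar origin of the curvature counterterm \cite{BK,Gubser,dHSS},
and it locates the error in \cite{Feng}. The umbilicity of conformal infinity
says that $\tau^i{}_j=O(z^2)$ tends to zero. It does not make the finite limit of
$\tau_{ij}$ proportional to $h_{ij}$. The boundary equation in \eqref{EOM} is
therefore
\begin{equation}\label{bdy}
(D_2-\bar\kappa)\,G_{ij}(h)=D_2\,\bar\kappa\,T_{ij}.
\end{equation}
It remains to ask whether the existence of an exact bulk imposes anything more.
It does not.

\begin{theorem}
Let $(M,h)$ be a smooth globally hyperbolic spacetime of dimension $D\geq3$.
There is a metric \eqref{FGform} satisfying $\Ric(\mathfrak g)=-D\mathfrak g$
exactly on a region $0<z<r(y)$, with $r$ positive and continuous on all of $M$.
It has an expansion \eqref{series} to all orders, and $b$ is smooth up to $z=0$
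if $D$ is odd. Given an admissible $\nu$ and a compact subset of $M$, its Neumann
tensor can be made arbitrarily close to $\nu$ in $C^\infty$ on that subset.
\end{theorem}

The idea is to regard the error $E(b)$ of a formal solution as bulk matter, to
switch it off in a thin layer along the boundary, and to let an auxiliary medium
carry the resulting energy and momentum into the interior. The perturbation
starts from zero, so no constraints or corner conditions have to be solved, and
a thinner layer gives a longer time of existence. Perturbing a formal solution
follows \cite{GL,EK,GS}, and the twisted energies below follow \cite{Warnick}.
Sources adapted to the conservation law appear, for other purposes, in
\cite{KLU,Hintz}.

I begin with the auxiliary medium. On a Lorentzian manifold, let $U$ be a future
unit timelike vector field, $\Pi$ the projector orthogonal to it, and $0<c<1$.
For $\Psi=(\rho,v)$ with $v\perp U$, set
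\begin{equation}\label{Theta}
\Theta^{\mu\nu}=\rho\,(U^\mu U^\nu+c^2\Pi^{\mu\nu})+U^\mu v^\nu+v^\mu U^\nu .
\end{equation}
The equation $\nabla_\mu\Theta^{\mu\nu}=f^\nu$ is that of linear acoustics. After
its component along $U$ is multiplied by $c^2$, it is symmetric hyperbolic, and
its symbol at a covector $\xi$ is the quadratic form
\begin{equation}\label{symbol}
(U\cdot\xi)\,(c^2\rho^2+|v|^2)+2c^2\rho\;v\cdot\xi .
\end{equation}
This is positive definite when $U\cdot\xi>c|\Pi\xi|$. Signals travel along
$U+cw$, with $w\perp U$ and $|w|\leq1$.

On $(M,h)$, the choice $c^2=1/D_1$ makes $\Theta$ trace free. Linear symmetric
hyperbolic systems of this kind are globally solvable on globally hyperbolic
spacetimes \cite{Baer}, so admissible tensors exist. Moreover, let $t$ be a
Cauchy temporal function and let $\nu$ be admissible on $\{t<t_2\}$. Then $\nu$
can be continued to $M$ without changing it on $\{t\leq t'\}$, for any $t'<t_2$:
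cut it off between $t'$ and $t_2$, and restore its divergence by adding a forward
solution $\Theta$.

Next I need a normal form. Its proof uses an elementary rule, obtained by
integration in $z$:
\begin{equation}\label{ODE}
(\theta-s)f\in\A^a\quad\Longrightarrow\quad
f\in\A^a\ \ (a<s),\qquad f\in z^sC^\infty(M)+\A^a\ \ (a>s).
\end{equation}

\begin{lemma}
Suppose $g-b_0\in\A^1$ and $E(g)\in\A^\infty$ over an open subset of $M$. A change
of coordinates fixing the boundary brings $z^{-2}g$ to the form \eqref{FGform},
with an expansion \eqref{series} for some admissible $\nu$. The change is the
identity near boundary points where $z^{-2}g$ already has that form. The tensor
$\nu$ depends continuously on $g-b_0\in\A^1$ and $E(g)\in\A^\infty$.
\end{lemma}

The new defining function is $ze^\varphi$, where $\varphi|_{z=0}=0$ and
$2g^{z\mu}\partial_\mu\varphi+z|d\varphi|_g^2=(1-g^{zz})/z$. For small $z$ this
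reads $\partial_z\varphi=H(z,y,\partial_y\varphi)$, with $H\in\A^0$ smooth in its
last argument. The characteristic equations are ordinary differential equations
in $z$ with bounded coefficients, smooth in the other variables. They give a
unique solution $\varphi\in\A^1$. The gradient of $ze^\varphi$ for the metric
$e^{2\varphi}g$ is $\partial_z+\A^1$. Its flow gives coordinates that differ from
the old ones by $\A^2$, and in them the metric is a formal solution $dz^2+h_z$.

Let $f$ be the difference between $h_z$ and a Borel sum of \eqref{series}, and
suppose $f\in\A^a$; initially $a=1/2$. The $ij$ and $zz$ components of
Eq.~\eqref{E} give
\begin{equation}
\theta(\theta-D)f-(\theta\tr f)\,h\in\A^{a+1},\qquad
\theta(\theta-2)\tr f\in\A^{a+1}.
\end{equation}
Subtracting the trace of the first relation from the second gives
$2D_1\theta\tr f\in\A^{a+1}$. Hence $\tr f$ and $\theta(\theta-D)f$ lie in
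$\A^{a+1}$. Iterating with \eqref{ODE} gives $f\in z^D\sigma+\A^{D+1/2}$, with
$\sigma$ smooth and trace free. The $zi$ (Codazzi) component at order $z^{D-1}$
gives $\nabla^j\sigma_{ij}=0$, so $\sigma$ can be added to the Neumann tensor of
the Borel sum. Then $f\in\A^{D+1/2}$, and the iteration continues to
$f\in\A^\infty$. Every step solves an ordinary differential equation and depends
continuously on its data. This proves the Lemma.

Global hyperbolicity is stable, so there is a globally hyperbolic metric $h'$ on
$M$ whose light cones are strictly wider than those of $h$ \cite{BNM}. From now
on $J^\pm$ refer to $h'$, and $t$ is a smooth Cauchy temporal function for $h'$
\cite{BS}. The main step is the following.

\begin{proposition}
Let $b$ be a formal solution on $M$, $\vartheta\in C_c^\infty(M)$, and
$t_1\in\mathbb R$. There is a formal solution $b'$ on $M$ with these properties
over $\{t<t_1\}$.
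(i) It equals $b$ near each boundary point outside $J^+(\supp\vartheta)$.
(ii) It is vacuum at $y$ if $b$ is vacuum at $y$, or if $\vartheta=1$ near $y$.
(iii) Its Neumann tensor is as close in $C^\infty$ to that of $b$ as one wishes.
The same holds with time reversed.
\end{proposition}

The Theorem follows by exhaustion. Choose compact sets $C_1,C_2,\dots$ exhausting
$M$, each in the interior of the next, with $C_n=J^+(C_n)\cap J^-(C_n)$ and with
$C_1$ containing the given compact set. Applied to a Borel sum with Neumann
tensor $\nu$, the Proposition gives a formal solution $b^{(1)}$ that is vacuum on
$C_1$ and has Neumann tensor close to $\nu$ there.

Suppose $b^{(n)}$ is vacuum on $C_n$. The points of $C_{n+1}$ where it is not
vacuum form a compact set disjoint from $J^+(C_n)\cap J^-(C_n)$. This set is a
union $L_+\cup L_-$ of compact sets with $L_\pm\cap J^\mp(C_n)=\emptyset$. Apply
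the Proposition with $\vartheta=1$ near $L_+$, with $\supp\vartheta$ disjoint
from $J^-(C_n)$, and with $C_{n+1}\subset\{t<t_1\}$. Then apply its time reverse
to $L_-$. The result $b^{(n+1)}$ is vacuum on $C_{n+1}$ and equals $b^{(n)}$ near
$C_n\times\{0\}$.

Finally, set $b=\sum_n\phi_nb^{(n)}$, where $\phi_n$ is a locally finite
partition of unity on $M$ with $\supp\phi_n\subset C_n$. Near any boundary point,
all the metrics that contribute to the sum coincide and are vacuum. This gives
the Theorem.

I now prove the Proposition, starting with the equations to be solved. Put
$t_2=t_1+2$ and work over a relatively compact neighborhood of the compact set
$L=J^+(\supp\vartheta)\cap\{t\leq t_2\}$. By the Lemma, $b-b_0\in\A^2$. Cutting off
$b-b_0$ at a fixed small value of $z$, I may assume that $b$ is defined for all
$z\geq0$ and is as close to $b_0$ in $C^0$ as desired. For all metrics
sufficiently close to $b_0$, the slices of constant $t$ are spacelike, and causal
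curves have bounded $dz/dt$ and project to $h'$-timelike curves.

Let $\psi$ be a smooth cutoff equal to one on $[0,1]$ and to zero on
$[2,\infty)$. For small $\delta>0$, split the error as
\begin{equation}
E(b)=e+F,\qquad e:=\vartheta(y)\,\psi(z/\delta)\,E(b).
\end{equation}
Every seminorm of $e$ in every $\A^a$ is $O(\delta^\infty)$, while $F$ is bounded
in $\A^\infty$ uniformly in $\delta$. Define $\Theta$ by Eq.~\eqref{Theta} on the
fixed background $b_0$, with
\begin{equation}
U=\sqrt2\,n+\partial_z,\qquad c=1/2,
\end{equation}
where $n$ is the future $h$-unit normal to the slices. Since $U\cdot dz=1$ and
$|\Pi\,dz|=\sqrt2$, the form \eqref{symbol} is positive definite at $\xi=dz$. All
sound signals thus move away from the boundary, with $dz/dt$ bounded below by a
positive constant.

For an unknown metric $g$, used to raise and lower indices in the next three
displays, define
\begin{equation}\label{defs}
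\begin{aligned}
V^\lambda&:=g^{\mu\nu}\big(\Gamma(g)-\Gamma(b)\big)^\lambda_{\mu\nu}
+\frac{D_1}{z}\big(g^{\lambda z}-b^{\lambda z}\big),&
(\mathcal KV)_{\mu\nu}&:=\hat\nabla_{(\mu}V_{\nu)}-\frac{V^z}{z}g_{\mu\nu},\\
(\beta X)_\nu&:=\hat\nabla^\mu X_{\mu\nu}-\tfrac12\partial_\nu\tr_gX
-\frac{D_1}{z}X^z{}_\nu,&
S_{\mu\nu}&:=\Theta_{\mu\nu}-\frac{\tr_g\Theta}{D_1}\,g_{\mu\nu}.
\end{aligned}
\end{equation}
Here $z^2\beta$ is the Bianchi operator of $z^{-2}g$, so $\beta E(g)=0$. I solve
\begin{equation}\label{system}
E(g)-\mathcal KV=F+S,\qquad \beta(F+S)=0,
\end{equation}
for $t\leq t_2$, with $g=b$ and $\Psi=0$ in the far past. The term $\mathcal KV$
differs at lower order from the usual DeTurck term \cite{DeTurck}. It is chosen
so that the singular terms decouple, both in the equation for $g$ and in the
identity
\begin{equation}\label{Veq}
2\beta\mathcal KV=\hat\Box V-\frac{D_1}{z}g^{z\mu}\hat\nabla_\mu V
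+\frac{D_1}{z^2}V^z\,dz
+\Big(\Ric(g)+\frac{D_1}{z}\hat\nabla^2z\Big)\cdot V,
\end{equation}
which follows from \eqref{defs} by commuting derivatives.

To see the decoupling for $g$, take $h$ flat and $b=b_0$, and linearize in
$u=g-b_0$. With $W=\operatorname{div}u-\frac12d\tr u$, one has
$V_\mu=W_\mu-D_1u_{z\mu}/z$, and the linearization of $E$ is
\[
-\tfrac12\Big(\Box-\frac{D_1}{z}\partial_z\Big)u_{\mu\nu}
+\partial_{(\mu}W_{\nu)}-\frac{D_1}{z}\partial_{(\mu}u_{\nu)z}
+\Big(\frac{Du_{zz}}{z^2}-\frac{W_z}{z}\Big)(b_0)_{\mu\nu}.
\]
The linearization of $-2z^2(E-\mathcal KV)$ is therefore
\begin{equation}\label{lin}
\theta(\theta-D)u_{\mu\nu}+z^2\Box_hu_{\mu\nu}
+2D_1\delta^z_{(\mu}u_{\nu)z}-2u_{zz}(b_0)_{\mu\nu}.
\end{equation}
For any $h$, decompose a symmetric tensor as $u=u_{(0)}+u_{(1)}+u_{(2)}$, where
\[
u_{(0)}=u_{zz}\Big(dz^2-\frac{h}{D_2}\Big),\qquad
u_{(1)}=2u_{zi}\,dz\,dy^i,\qquad
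u_{(2)}=\Big(u_{ij}+\frac{u_{zz}}{D_2}h_{ij}\Big)dy^idy^j .
\]
This splitting is parallel for $\nabla$. Let $\s$ act on $u_{(j)}$ as
multiplication by $D_2+j$. Then \eqref{lin} equals $z^2(B+\Box_h)u$, with
\begin{equation}
B:=z^{-2}(\theta-\s)(\theta-D+\s).
\end{equation}
Define the twisted derivative and wave operator
\begin{equation}
\Dt u:=z^{\s}\nabla(z^{-\s}u),\qquad
\Pg_gu:=z^{D_1-\s}\nabla_\alpha
\big(z^{2\s-D_1}g^{\alpha\beta}\nabla_\beta(z^{-\s}u)\big),
\end{equation}
so that $\Pg_{b_0}=B+\Box_h$. On $w_{(j)}:=z^{-\s}u_{(j)}$, the operator
$\Pg_{b_0}$ acts as the wave operator on $M\times\mathbb R^{n_j}$ for fields that
are radial in the second factor, with radius $z$ and $n_j=D_2+2j\geq1$.

In the nonlinear problem I write
\begin{equation}
g=b+u+q(u),\qquad
q(u):=\tfrac14u_{zz}^2\,(7dz^2-h)\ \ (D=3),\qquad q(u):=0\ \ (D\geq4).
\end{equation}
The reason for $q$ is as follows. For flat $b=b_0$, the condition $V=0$ says that
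the Cartesian coordinates $y^i$ are harmonic for $\mathfrak g=z^{-2}g$ and that
$\Box_{\mathfrak g}z=-D_1z$. When $D=3$, the metric $x^{-2}(dx^2+h)$ satisfies
this with $z=x+\lambda x^2$, for any constant $\lambda$. This gives an exact
solution of $E(g)=0$, $V=0$, namely
\begin{equation}\label{exact}
g=b_0-2\lambda z\,(dz^2-h)+\lambda^2z^2(7dz^2-h)+O(z^3)=b_0+u+q(u)+O(z^3),
\end{equation}
where $u=-2\lambda z(dz^2-h)$ satisfies $u=u_{(0)}$ and $\Dt u=0$.

Let $*$ denote sums of contractions whose coefficients depend smoothly on $u$ and
have bounded derivatives under $\theta$ and $\partial_y$. Put
\[
Y:=(u/z,\ \Dt u),\qquad Y':=(u,\ \Dt u,\ u_{(1)}/z,\ u_{(2)}/z).
\]
I claim that the first equation in \eqref{system} takes the form
\begin{equation}\label{wave}
\Pg_gu=\mathcal R+*\,e+*\,\Psi,\qquad
\mathcal R=*\,Y'+Y*Y'+Y*Y*Y'+z^{-2}u_{(0)}*u_{(0)},
\end{equation}
where the last term of $\mathcal R$ is absent for $D=3$.

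Indeed, $E-\mathcal KV$ is $-\frac12g^{\alpha\beta}\nabla_\alpha\nabla_\beta g$
plus terms with coefficients smooth in $g$ and $b$. Each of these terms contains
either $\nabla^2b$, or the curvature of $h$, or two factors taken from
$\nabla g$, $\nabla b$ and $1/z$. Subtract the value at $g=b$, which is $E(b)$.
Since $b-b_0\in\A^2$, the terms linear in $u$ that are not accounted for by
\eqref{lin} and the principal part have the form $*\,u$ or $*\,z\nabla u$. The
other terms have the form $Y*Y$. The same is true of the terms produced by
passing to $\Pg_g$ and, for $D=3$, by substituting $q$ and dividing by
$1+q'(u)$. This proves the claim for $D\geq4$.

For $D=3$, freeze the coefficients of the quadratic terms at $g=b=b_0$, which
costs only terms $Y*Y*u$ and $u*u$. The one remaining term without a factor $Y'$
is $(u_{zz}/z)^2$ times a universal combination of $dz^2$ and $h$. On the
solution \eqref{exact} one has $\Pg_gu=0$ and $\mathcal R=O(z)$. That combination
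therefore vanishes, which proves the claim.

Let $\beta_b$ be the operator $\beta$ for $g=b$. Since $\beta_bE(b)=0$, the second
equation in \eqref{system} has the form
\begin{equation}\label{matter}
\nabla_\mu\Theta^{\mu\nu}+z^{-1}(A_0\Psi)^\nu+(A_1\Psi)^\nu
=\big[*\,\beta_be-*\,(\beta-\beta_b)F\big]^\nu .
\end{equation}
Here $A_0$ is smooth and independent of $g$, and $A_1=*\,((g-b_0)/z,\nabla g)$.
The term $(\beta-\beta_b)F$ is $*\,(u,z\nabla u)$ times a factor bounded in
$\A^\infty$.

I next solve Eqs.~\eqref{wave} and \eqref{matter} by regularization. Let
$\chi=1-\psi(z/\eta)$. In $\Pg_g$, replace $g^{-1}$ by
$b_0^{-1}+\chi(g^{-1}-b_0^{-1})$. Multiply both right-hand sides, as well as
$A_0$ and $A_1$, by $\chi$. Because sound moves away from the boundary, $\Psi$
then vanishes for $z\leq\eta$. In that region the $w_{(j)}$ obey ordinary linear
wave equations on $M\times\mathbb R^{n_j}$, and I require them to be smooth and
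radial there (even, if $n_j=1$). For $z>0$ the system is a quasilinear wave
equation coupled at lower order to a symmetric hyperbolic system.

By finite propagation speed, the standard local existence and continuation
theorems apply to the regularized problem. As long as $g$ stays close to $b_0$,
the solution is supported in $L\times[0,z_1]$ for a fixed $z_1$. All derivatives
$\theta^j\chi$ are bounded independently of $\eta$, and so the constants in the
following estimates are independent of $\eta$ and $\delta$.

Let $Z$ range over $\theta$ and the covariant derivatives along a finite family
of vector fields spanning $TM$. With a fixed positive definite fiber metric, set,
on each slice of constant $t$,
\[
\|f\|_m^2:=\sum_{|\alpha|\leq m}\int|Z^\alpha f|^2z^{1-D}\,dz\,d\mathrm{vol},
\qquad
|f|_m^2:=\sup_{0<r\leq z_1}\sum_{|\alpha|\leq m}
\int_{r/2<z<r}|Z^\alpha f|^2\,\frac{dz}{z}\,d\mathrm{vol}.
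\]
Then $|z^{1-D/2}f|_m\leq C\|f\|_m$. Sobolev's inequality on each strip, in the
variable $\log z$, gives $\sup|f|\leq C|f|_D$. For $m\geq m_0:=2D+4$ and
$m':=\max(m_0,m-1)$, it also gives
\begin{equation}\label{product}
\|Z^{\alpha}f_1\,Z^{\alpha'}f_2\|_0\leq
C\big(|f_1|_m\|f_2\|_{m'}+|f_1|_{m'}\|f_2\|_m\big)
\end{equation}
whenever $|\alpha|,|\alpha'|\leq m$ and $|\alpha|+|\alpha'|\leq m+1$, by bounding
the factor with fewer derivatives pointwise. The same holds with $|\cdot|$ in
place of $\|\cdot\|$ throughout. The quantities to be estimated are
\[
\En_m:=\|\Dt u\|_m^2+\|u\|_m^2,\qquad \Ma_{m,p}:=\|z^{-p}\Psi\|_m^2 .
\]

In terms of $w_{(j)}$, the measure in $\En_m$ is $z^{n_j-1}dz$. Since
$n_1,n_2\geq3$, Hardy's inequality bounds $\|u_{(1)}/z\|_m$ and
$\|u_{(2)}/z\|_m$ by $C\En_m^{1/2}$. If $D\geq4$, then $n_0\geq2$, and on the
bounded range of $z$ one has
$\int z^{n_0-2}w^2dz\leq C\int z^{n_0-1}(\partial_zw)^2dz$. This bounds
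$\|z^{-1/2}u_{(0)}\|_m$, and hence $|z^{-3/2}u_{(0)}|_m$. If $D=3$, then $n_0=1$,
and $\sup w^2\leq z_1\int(\partial_zw)^2dz$ bounds $|u_{(0)}/z|_m$. In all cases,
Eq.~\eqref{product} now gives
\begin{equation}\label{bounds}
|Y|_m+\|Y'\|_m+\|\mathcal R\|_m\leq C\En_m^{1/2},\qquad
|(g-b_0)/z|_m+|\nabla g|_m\leq C(1+\En_m^{1/2}).
\end{equation}
Here and below, $C$ may depend on a bound for $\En_{m'}$.

Contract the wave equation for each $w_{(j)}$ with $z^{n_j-1}\nabla_nw_{(j)}$ and
integrate. Since $\nabla g$ is bounded and there is no boundary term at $z=0$,
\begin{equation}\label{basic}
\En_0(t)\leq C\int^t\big(\En_0+\|\Pg_gu\|_0^2\big)\,dt .
\end{equation}
The same inequality applies to $Z^\alpha u$. To commute, write
$\Pg_g=B+\Box_h+Q$, where
\[
Qu=\frac{g-b_0}{z}*Z\Dt u+\Big(\frac{g-b_0}{z},\nabla g\Big)*\Dt u,\qquad
\Box_hu=*\,Z\Dt u+*\,\Dt u .
\]
The commutators of $Z^\alpha$ with $Q$ and $\Box_h$, for $|\alpha|\leq m$, are
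bounded by $C\En_m^{1/2}$ because of \eqref{product} and \eqref{bounds}. The
operator $B$ commutes with tangential derivatives, and $[\theta,B]=-2B$. So
$[Z^\alpha,B]u$ is a sum of terms $Z^{\alpha'}Bu$ with $|\alpha'|<m$, in which one
substitutes $Bu=\Pg_gu-\Box_hu-Qu$. It follows that, for $p\geq0$,
\begin{equation}\label{estE}
\En_m(t)\leq C\int^t\big(\En_m+\Ma_{m,p}+\|e\|_m^2\big)\,dt ,
\end{equation}
where for $m>m_0$ the constant may also depend on a bound for $\Ma_{m-1,p}$.

For the medium, apply $Z^\alpha$ to the symmetric form of \eqref{matter},
contract with $z^{1-D-2p}Z^\alpha\Psi$, and integrate. The form \eqref{symbol} is
positive at $dz$, so differentiating the weight produces a term of favorable
sign, of size at least
\[
c_0\,p\sum_{|\alpha|\leq m}\|z^{-p-1/2}Z^\alpha\Psi\|_0^2,\qquad c_0>0 .
\]
The singular terms come from $z^{-1}A_0$ and from commutators with
$\partial_z=z^{-1}\theta$. They are bounded by the same sum times a constant that
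depends on $m$ but not on $p$, and are absorbed once $p\geq p_m$. The other terms
are controlled by \eqref{product} and \eqref{bounds}. Thus, for $p\geq p_m$,
\begin{equation}\label{estM}
\Ma_{m,p}(t)\leq C\int^t\big(\Ma_{m,p}+\En_m+\|z^{-p}\beta_be\|_m^2\big)\,dt ,
\end{equation}
with the same dependence of $C$, which may now also depend on $p$.

Take first $m=m_0$ and $p=p_{m_0}$. As long as $\En_{m_0}$ stays below a small
fixed constant, Gronwall's inequality applied to \eqref{estE} and \eqref{estM}
gives $\En_{m_0}+\Ma_{m_0,p}=O(\delta^\infty)$. For all sufficiently small
$\delta$, the regularized solution therefore exists up to $t_2$. Equation
\eqref{estM} then gives the same bound for every $p$, and induction on $m$ gives
\begin{equation}\label{small}
\En_m+\Ma_{m,p}=O(\delta^\infty)\qquad\text{for all }m,\,p,
\end{equation}
with no further restriction on $\delta$. By the Arzel\`a-Ascoli theorem, a
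subsequence converges smoothly in $z>0$ as $\eta\to0$. The limit solves
\eqref{system} and is supported in $L\times[0,z_1]$. It has $u\in\A^1$ and
$\Psi\in\A^\infty$, with all seminorms $O(\delta^\infty)$.

It remains to show that $V=0$, which requires better decay. For the regularized
solutions, $Bu=\Pg_gu-\Box_hu-Qu$ is bounded in every norm $\|\cdot\|_m$. Hence
$(\theta-D+\s)(\theta-\s)u=z^2Bu$ is bounded in $\A^{D/2+1}\subset\A^{5/2}$. These
solutions have $(\theta-\s)u=O(z^3)$, while $D-\s\leq2$. Integration from $z=0$
therefore bounds $(\theta-\s)u$ in $\A^{5/2}$, uniformly in $\eta$. In the limit,
the rule \eqref{ODE} gives
\begin{equation}\label{decay}
\Dt_zu\in\A^{3/2},\qquad u_{(2)}\in\A^{5/2},\qquad u_{(1)}\in\A^2,\qquad
u_{(0)}\in\A^2\ \text{ if }D\geq4 .
\end{equation}
From \eqref{defs},
\[
\begin{aligned}
V_z&=\frac{D_1}{D_2}\,\frac{(\theta-D_2)u_{zz}}{z}
-\tfrac12\partial_z\tr u_{(2)}+\nabla^iu_{zi}+*\,zu+*\,z^2\nabla u+u*Y,\\
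V_i&=\nabla^ju_{ij}-\tfrac12\nabla_i\tr u+\frac{(\theta-D_1)u_{zi}}{z}
+*\,zu+*\,z^2\nabla u+u*Y .
\end{aligned}
\]
By \eqref{decay}, the terms $u*Y$ lie in $\A^2$, except possibly for a universal
multiple of $u_{zz}^2/z$ when $D=3$. That multiple is zero, since $V=0$ on the
solution \eqref{exact}. Consequently $V_z\in\A^{3/2}$ and $V_i\in\A^1$.

Applying $\beta$ to the first equation in \eqref{system} gives
$\beta\mathcal KV=0$. Since $g-b_0\in\A^1$, Eq.~\eqref{Veq} becomes
\begin{equation}\label{Vwave}
\Pg_gV=\A^0*\nabla V+\A^{-1}*V,
\end{equation}
where now $\s=D_1$ on $V_z$ and $\s=D$ on $V_i$. If $V\in\A^a$, this gives
$z^2BV\in\A^{a+1}$. The lower indicial roots $D-\s$ are $1$ for $V_z$ and $0$ for
$V_i$, and both are excluded by the decay just found. Iterating \eqref{ODE} gives
$V\in\A^a$ for every $a<D_1$.

Choose such an $a>D/2$. Then $V$ has finite energy, and the boundary term in the
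energy identity is $O(z^{2a-D})$, which tends to zero. So \eqref{basic} applies
to $V$. The effective dimensions $2\s-D+2$ are at least three, so Hardy's
inequality bounds the right side of \eqref{Vwave} by the energy. As $V$ vanishes
in the far past, it vanishes everywhere. Thus
\begin{equation}
E(g)=F+S\in\A^\infty .
\end{equation}

Suppose that $b$ is vacuum at $y$, or that $\vartheta=1$ near $y$. Then $F=0$ near
$(y,0)$. The source $\beta F$ of the medium is supported in $\supp F$, so $S$ is
supported in the acoustic future of $\supp F$. A sound signal that reaches a
point with small $z$ has traveled for a time at most $Cz$, through still smaller
values of $z$. Hence $S=0$ near $(y,0)$ as well, and $E(g)=0$ there.

Now put $g$ into normal form over $\{t<t_2\}$ using the Lemma. Continue its
Neumann tensor from $\{t\leq t_1+1\}$ to $M$, as explained after
Eq.~\eqref{symbol}, and take a Borel sum. The two metrics differ by $\A^\infty$
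over $t_1<t<t_1+1$, so joining them there with a cutoff in $t$ gives a formal
solution $b'$ on $M$. Property (i) follows from the support of $u$, and (ii) was
just shown. As $\delta\to0$, one has $g-b\to0$ in $\A^1$ and
$E(g)-E(b)=S-e\to0$ in $\A^\infty$, so (iii) follows from the Lemma. The argument
is unchanged if the time orientation is reversed. This completes the proof of the
Proposition and of the Theorem.

I return finally to boundary matter. By Eq.~\eqref{bdy} and the Theorem, smooth
fields $(h,T)$ with $h$ globally hyperbolic arise from a solution of
Eqs.~\eqref{EOM} and \eqref{FGform}, with $h_z-h\in\A^1$, \emph{if and only if}
they satisfy Eq.~\eqref{bdy}. For $\bar\kappa\neq D_2$ this is the Einstein
equation
\begin{equation}
G_{ij}=\kappa_{\rm eff}\,T_{ij},\qquad
\kappa_{\rm eff}=\frac{D_2\,\bar\kappa}{D_2-\bar\kappa}.
\end{equation}
Every smooth globally hyperbolic solution of this equation is realized in its
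entirety, whatever its matter content. The simplest counterexample to the
constant trace claim is a spatially flat dust cosmology, which is conformally
flat and so bounds a region of AdS spacetime itself. At the counterterm value
$\bar\kappa=D_2$, one must have $T_{ij}=0$, and every smooth globally hyperbolic
$h$ occurs.

The bulk obtained here is a neighborhood of the boundary whose width may shrink
at large times or distances. It is not unique, and I make no claim that it
extends to a complete vacuum interior. Nor does the argument treat models in
which the holographic stress tensor itself sources the boundary metric \cite{CM}.
Within the model of \cite{Feng}, and for $\bar\kappa\neq D_2$, the vacuum
equations near the boundary renormalize the gravitational coupling and place no
other restriction on the matter.

\end{document}
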